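\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
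\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\title[Invariant factors for subspace intersection relations]{Invariant factors for subspace intersection relations in the defining characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q=p^t$. The Smith normal form of the inclusion matrix of $r$-subspaces versus $s$-subspaces of $\F_q^n$ is known at every prime other than $p$. At $p$ it is known for $r=1$, and in general even the $p$-rank is a long-standing open problem. We solve the Smith form problem asymptotically for every $r$ and $q$, uniformly in $s$. Up to bounded powers of $p$ and an exponentially small error in the proportions, the $p$-elementary divisors are given by an explicit formula whose multiplicities are products of $r\times r$ minors of Hamada's matrix. For the $p$-rank we obtain upper and lower bounds that differ only by a bounded shift of $s$. The rank passes from almost full to almost zero in a window of width $\sqrt n$ around $s=n/2$, and in this window the elementary divisors obey a limit law from random matrix theory. The description of the elementary divisors extends to all subspace intersection matrices.
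\end{abstract}

\maketitle

\section{Introduction}

An integer matrix is determined up to unimodular row and column operations by its size and its {\bf invariant factors}. These describe its cokernel, the {\bf Smith group}, and they can be studied one prime at a time. The number of them not divisible by a prime $p$ is the {\bf $p$-rank}.

For incidence relations among subsets, Wilson \cite{wilson} found a diagonal form for the inclusion matrices. Ducey, Engelthaler, Gathje, Jones, Pfaff and Plute \cite{ducey} reduced all intersection relations on a large enough set to matrices of bounded size. We study the corresponding problem for subspaces. Throughout, $q=p^t$ with $p$ prime, and $\gb nr$ is the number of $r$-subspaces of $\F_q^n$.

\begin{definition}
The {\bf inclusion matrix} $\W_{r,s}$ has rows indexed by the $r$-subspaces $U$ of $\F_q^n$ and columns indexed by the $s$-subspaces $W$. Its $(U,W)$ entry is $1$ if $U\subseteq W$ and $0$ otherwise. Writing $c=n-s$, we let $N(c,e)$ be the number of its invariant factors of $p$-adic valuation at most $e$.
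\end{definition}

By duality one may assume $1\le r\le s\le n-r$, and then there are $\gb nr$ nonzero invariant factors \cite{kantor}. At primes other than $p$ the answer is the $q$-analogue of Wilson's, by Frumkin and Yakir \cite{fy} and Chandler \cite{chandler}. The prime $p$ behaves quite differently. For $r=1$, the $p$-rank is given by Hamada's formula \cite{hamada}, and the Smith form was found by Chandler, Sin and Xiang \cite{csx}, using work of Bardoe and Sin \cite{bs}. For general $r$ the rank problem appears in Godsil's list \cite{godsil}, and the Smith form problem is posed in \cite{csx}; see also \cite{sinsurvey}. Related work treats the $p$-rank of the zero-intersection relation \cite{sinskew} and relations between two lines \cite{bds,ds}.

Our formula uses the following objects.

\begin{definition}\label{d:pattern}
Let $d(a)$ be the coefficient of $x^a$ in $(1+x+\dots+x^{p-1})^n$. A {\bf pattern} is an integer array $h=(h_{m,i})$, indexed by $m\in\Z/t\Z$ and $1\le i\le r$, with $n\ge h_{m,1}>\dots>h_{m,r}\ge1$ for each $m$. For any array of this shape put
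\[
w(h)=\prod_m\det\big(d(ph_{m,i}-h_{m-1,j})\big)_{i,j=1}^r,
\qquad
E_c(h)=\sum_{m,i}\max(0,h_{m,i}-c).
\]
Finally, let
\[
Z(c,e)=q^{-\binom r2}\sum_{\substack{h\text{ a pattern}\\ E_c(h)\le e}}w(h).
\]
\end{definition}

We will see that the numbers $q^{-\binom r2}w(h)$ are nonnegative and that their sum over all patterns is $\gb nr$. Our main result says that $\W_{r,s}$ behaves at $p$ like a diagonal matrix having the entry $p^{E_c(h)}$ with this ``multiplicity.''

\begin{theorem}\label{t:main}
Fix $r$ and $q$. There are constants $K$, $C$ and $\vartheta<1$ such that, for all $n$, all $r\le c\le n-r$ and all $e\ge0$,
\[
Z(c-K,e)-C\vartheta^n\gb nr\ \le\ N(c,e)\ \le\ Z(c+2r,e).
\]
The term $C\vartheta^n\gb nr$ can be omitted when $e\le\max(0,c-K)$. In particular it can always be omitted for the $p$-rank $N(c,0)$.
\end{theorem}

This is not an exact formula, and the exact problem remains open. However, $Z(c,e)$ varies on the scale $\sqrt n$ in $c$, so the theorem determines the limiting distribution of the elementary divisors (Theorem~\ref{t:limit}). For $q=p$ the limit is described by the random matrix model of Moshe, Neuberger and Shapiro. As a concrete case, the $p$-rank of lines versus $\lfloor n/2\rfloor$-subspaces of $\F_p^n$ is
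\[
\left(\frac14-\frac{p-1}{2\pi}\arctan\frac1p+o(1)\right)\gb n2 .
\]

The proof has three steps. In Section~\ref{s:first} we replace subspaces by $n\times r$ matrices and count copies of the Steinberg module of $\GL_r(q)$. This produces the weights $w(h)$. In Section~\ref{s:second} we translate divisibility by powers of $p$ into bounds on the poles of functions on an algebraic group, which gives the upper bound. In Section~\ref{s:third} we build enough vectors for the lower bound from two kinds of character sums. Applications are in Section~\ref{s:examples}.

\section{First step: The Steinberg module produces the weights $w(h)$}\label{s:first}

\subsection{From subspaces to matrices}

Let $\kk=\overline{\F}_p$, let $\cO$ be its ring of Witt vectors, and let $\omega:\F_q\to\cO$ be the Teichm\"uller lift. If $L$ is a submodule of $\cO^N$, write $L[e]$ for the image of $p^{-e}L\cap\cO^N$ in $\kk^N$. When $L$ is spanned by the columns of a matrix, $\dim L[e]$ counts the invariant factors of valuation at most $e$.

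Let $\cI_c$ be the $\cO$-span of the functions $U\mapsto[U\subseteq W]$ on $r$-subspaces, where $W$ has codimension at most $c$. Brackets around a statement denote its indicator. For $c\le n-r$ this is the column span of $\W_{r,n-c}$. Indeed, summing the columns indexed by the $s$-subspaces of a larger space $W'$ gives $[U\subseteq W']$ times a Gaussian coefficient, which is a unit. We may therefore put $N(c,e)=\dim\cI_c[e]$ for all $c\ge0$.

Let $\cX$ be the set of $n\times r$ matrices over $\F_q$, with $\Gamma=\GL_r(q)$ acting on the right. The orbits correspond to column spaces, and $\Gamma$ acts freely on the set $\Omega$ of matrices of rank $r$. Put $R=\kk^{\cX}$, and let $R^\circ$ consist of the functions vanishing off $\Omega$.

\begin{definition}
Let $\cL_c\subseteq\cO^{\cX}$ be spanned by the functions $X\mapsto\varphi(BX)$, where $B$ is a $c\times n$ matrix over $\F_q$ and $\varphi$ is any $\cO$-valued function. Put $\Phi(c,e)=\cL_c[e]$ and $\Phi^\circ(c,e)=\Phi(c,e)\cap R^\circ$.
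\end{definition}

These are $\Gamma$-modules, increasing in $c$ and $e$, and
\begin{equation}\label{e:mult}
\Phi(c,e)\,\Phi(c',e')\subseteq\Phi(c+c',e+e').
\end{equation}
Every element of $\cI_c$ is the restriction to $\Omega$ of an invariant element of $\cL_c$. Conversely, if $f\in\cL_c$ then $\operatorname{Nm}(f)=\sum_{\gamma\in\Gamma}\gamma f$ restricts to an element of $\cI_c$. This is because an invariant $\varphi$ depends only on the column space, so by M\"obius inversion it is a combination of indicators of containment in subspaces of $\F_q^c$.

\begin{lemma}\label{l:compare}
For every finite-dimensional $\kk\Gamma$-module $\Sigma$,
\begin{align*}
N(c,e)\dim\Sigma&\le\dim\Hom_\Gamma(\Sigma,\Phi^\circ(c+r,e)),\\
\dim\Hom_\Gamma(\Sigma,\Phi^\circ(c,e))&\le N(c+r,e)\dim\Sigma.
\end{align*}
\end{lemma}

\begin{proof}
Given $X_0\in\Omega$, choose $B$ with $BX_0=1$. The function $[BX=1]$ lies in $\cL_r$ and vanishes off $\Omega$, and its translates form a basis for the functions on the orbit of $X_0$. This last condition is Zariski open and $\kk$ is infinite. So some $\cO$-combination $u$ of these functions has translates that, modulo $p$, form a basis for the functions on every orbit in $\Omega$.

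The products $(\gamma u)f$, with $\gamma\in\Gamma$ and $f\in\cI_c[e]$, then span a free $\kk\Gamma$-submodule of rank $N(c,e)$ in $\Phi^\circ(c+r,e)$. In the other direction, $f\mapsto(\operatorname{Nm}(f\cdot\gamma u))_{\gamma\in\Gamma}$ embeds $\Phi^\circ(c,e)$ in the free module $\kk^\Gamma\otimes\cI_{c+r}[e]$. Finally, $\dim\Hom_\Gamma(\Sigma,\kk\Gamma)=\dim\Sigma$.
\end{proof}

The space $R$ has a basis of {\bf reduced monomials}, those with all exponents below $q$. For an entry $x$ of $X$, call $x^{p^m}$ a factor of {\bf level} $m\in\Z/t\Z$. Suppose that a product has $a_{m,i}$ factors of level $m$ from column $i$. Following \cite{bs,csx}, up to a shift of indices, its {\bf type} is the array
\[
\tau(a)_{m,i}=\sum_{j\ge0}p^{-1-j}a_{m-j,i}.
\]
This is the unique solution of $p\tau_{m,i}-\tau_{m-1,i}=a_{m,i}$. The type of a reduced monomial is computed from the base $p$ digits of its exponents. A {\bf carry} replaces $p$ equal factors of level $m$ by one of level $m+1$. It lowers one entry $\tau_{m,i}$ by $1$, and repeated carries make any product reduced. A reduced monomial involving at most $c$ rows has all $\tau_{m,i}\le c$.

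\subsection{Facts about algebraic groups}

Let $G=\GL_r(\kk)$, with natural module $A$, and let $H=G^t$, with factors indexed by $\Z/t\Z$. We write $\nabla(\nu)$ and $\Delta(\nu)$ for the induced and Weyl modules, $\nu^*$ for the dual highest weight, and $M^{(1)}$ for the Frobenius twist. A module is {\bf good} if it has a filtration by induced modules. Put $\rho=(r-1,\dots,1,0)$ and $\St_j=\nabla((p^j-1)\rho)$. This module is self-dual up to a power of $\det$. We use the following standard facts for $G$ and its powers.

\begin{enumerate}
\item[(F1)] Tensor products of good modules are good. A good module has no higher cohomology, and the dimension of its invariants is the coefficient of the trivial Weyl character in its character. Suppose a good module has a weight $\nu$ of multiplicity one that dominates all its other weights. Then a nonzero map from it to $\nabla(\nu)$ is unique up to scalars, surjective, and has good kernel \cite[II.4.13, II.4.16, II.4.21]{jantzen}.
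\item[(F2)] We have $\St_1\otimes\nabla(\nu)^{(1)}\cong\nabla(p\nu+(p-1)\rho)$ \cite[II.3.19]{jantzen}.
\item[(F3)] Let $\pi$ be a set of dominant weights of $H$, closed downward under dominance. Let $\kk[H]_\pi$ be the largest submodule of $\kk[H]$, for the action $f(g)\mapsto f(a^{-1}g)$, whose dominant weights lie in $\pi$. It is an $(H\times H)$-submodule. If $\mu$ is maximal in $\pi$, then $\kk[H]_\pi/\kk[H]_{\pi\setminus\{\mu\}}\cong\nabla(\mu)\boxtimes\nabla(\mu^*)$ \cite[II.4.20]{jantzen}.
\item[(F4)] The endomorphisms of $A^{\otimes N}$ are spanned by permutations of the factors \cite{dcp}.
\item[(F5)] The module $\St_j$ is a direct summand of a tensor power of $A$, since it is an indecomposable tilting module whose highest weight is a $p$-regular partition \cite{erdmann}.
\item[(F6)] If $M$ is finite-dimensional and $j$ is large, then $\St_j\otimes M$ and its dual are good. This follows from the tensor identity and Kempf's theorem, once the sum of $(p^j-1)\rho$ and each weight of $M$ or $M^*$ is dominant.
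\end{enumerate}

From now on $\Sigma=\St_1\boxtimes\dots\boxtimes\St_1$, an $H$-module of dimension $q^{\binom r2}$. Call an $H$-module $M$ {\bf acyclic} if $\Ext^i_H(\Sigma,M)=0$ for $i>0$. By (F1) and (F2), if $M$ and $M'$ are good then $\Sigma^*\otimes M^{(1)}\otimes M'$ is good, so $M^{(1)}\otimes M'$ is acyclic.

\subsection{A basis indexed by patterns}

We next induce $R$ from $\Gamma$ to $H$ and filter the result by (F3). This device is familiar from the cohomology of finite groups of Lie type \cite{bnp}. We need it in explicit coordinates.

For $m\in\Z/t\Z$, let $X_m$ be an $n\times r$ matrix of variables and let $g_m$ range over $G$. Write $\kk[X]$ for the polynomial ring in the entries of all the $X_m$, and put
\[
\cP=\kk[X]\otimes\kk[H],\qquad
\cQ=\cP\big/\big(X_m^{(p)}-X_{m+1}g_m\ :\ m\in\Z/t\Z\big),
\]
where $(p)$ denotes the entrywise $p$th power. An element $y=(y_m)$ of $H$ acts on both rings by
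\begin{equation}\label{e:action}
X_m\mapsto X_my_m,\qquad g_m\mapsto y_{m+1}^{-1}g_my_m^{(p)}.
\end{equation}
As an $H$-module, $\kk[X]$ is the outer product of $t$ copies of the good module $S=\Sym(A\otimes\kk^n)$. The quotient in (F3) becomes
\[
\nabla_\mu=\mathop{\boxtimes}_m\ \nabla(\mu_{m-1})\otimes\nabla(\mu_m^*)^{(1)}.
\]

The leading terms of the relations defining $\cQ$ are $p$th powers of distinct variables. Hence $\cQ$ is free over $\kk[H]$ on the monomials with exponents below $p$. Its fiber at $g=1$ is $R$, with $X_m=X^{(p^m)}$, and this basis becomes the basis of reduced monomials. By Lang's theorem, \eqref{e:action} identifies the variety of tuples $g$ with the homogeneous space $\Gamma\backslash H$, where $\Gamma=\{y:y_{m+1}=y_m^{(p)}\}$. Thus $\cQ$ is induced from $R$, and setting $g=1$ gives an isomorphism
\begin{equation}\label{e:frob}
\Hom_H(\Sigma,\cQ)\cong\Hom_\Gamma(\Sigma,R).
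\end{equation}
We write $\bar\theta$ for the result of setting $g=1$ in a map $\theta$.

Let $\theta$ be an $H$-map from $\Sigma$ to $\cP$ or $\cQ$, and let $v\in\Sigma$ have weight $\sigma$. Restrict $\theta(v)$ to diagonal matrices $g_m$, and suppose that it contains the product of a monomial with degree array $a$ and the character $g^{-\eta}$. Equivariance under the diagonal torus gives $p\eta_m-\eta_{m-1}=a_m-\sigma_m$. The entries of $\sigma$ are nonnegative, so
\begin{equation}\label{e:torus}
\eta=\tau(a)-\tau(\sigma)\le\tau(a)\qquad\text{entrywise}.
\end{equation}

Let $\cP_\mu=\kk[X]\otimes\kk[H]_\pi$, where $\pi$ is the set of dominant weights dominated by $\mu$. Let
\[
\pi(c,e)=\{\mu\text{ dominant}:E_c(\mu)\le e\}.
\]
The function $E_c$ is convex, increasing in each entry, and symmetric in the entries of each $\mu_m$. Therefore $\pi(c,e)$ is closed downward under dominance, and $\kk[H]_{\pi(c,e)}$ is closed under multiplication by entries of the $g_m$. For $\pi=\pi(c,e)$, it follows that the image $\cQ_\pi$ of $\kk[X]\otimes\kk[H]_\pi$ in $\cQ$ consists of the elements whose coefficients in the monomial basis lie in $\kk[H]_\pi$.

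\begin{proposition}\label{p:basis}
For each dominant weight $\mu$ of $H$ there is a family $\mathcal B_\mu$ of $w(\mu+\rho)$ elements of $\Hom_H(\Sigma,\cP_\mu)$ with the following properties. Here $\rho$ is added to each $\mu_m$.
\begin{enumerate}
\item[(a)] For $\pi=\pi(c,e)$, the $\mathcal B_\mu$ with $\mu\in\pi$ together give a basis of $\Hom_H(\Sigma,\cQ_\pi)$.
\item[(b)] The $\mathcal B_\mu$ for which $\mu+\rho$ is a pattern together give a basis of $\Hom_\Gamma(\Sigma,R^\circ)$.
\end{enumerate}
Both bases are subsets of one basis of the space \eqref{e:frob}.
\end{proposition}

\begin{proof}
Let $\mathfrak a\subseteq\kk[X]$ be generated by the $p$th powers of the variables. The Koszul complex gives finite resolutions of $\mathfrak a$ and $\kk[X]/\mathfrak a$ by modules $M^{(1)}\otimes\kk[X]$ with $M$ good. Hence $\mathfrak a\otimes\nabla_\mu$ and $\kk[X]/\mathfrak a\otimes\nabla_\mu$ are acyclic, and the dimension of
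\[
V_\mu=\Hom_H(\Sigma,\kk[X]/\mathfrak a\otimes\nabla_\mu)
\]
can be read from characters. By (F2), the $m$th factor of $H$ contributes the coefficient of the Weyl character $s_{p\mu_m+(p-1)\rho}$ in
\[
s_{\mu_{m-1}}(x)\prod_{i=1}^r(1+x_i+\dots+x_i^{p-1})^n .
\]
Put $h=\mu+\rho$ and multiply by the Vandermonde determinant. This coefficient becomes $\det(d(ph_{m,i}-h_{m-1,j}))$, so $\dim V_\mu=w(h)$.

By acyclicity, a basis of $V_\mu$ that is homogeneous in $X$ lifts to a homogeneous family $\mathcal B_\mu$ in $\Hom_H(\Sigma,\cP_\mu)$. Filter $\cQ_\pi$ by degree in $X$ and then by (F3). The graded pieces are the homogeneous components of $\kk[X]/\mathfrak a\otimes\nabla_\mu$ for $\mu\in\pi$. This proves (a). The same argument for $\cQ$ shows that all the $\mathcal B_\mu$ together give a basis of \eqref{e:frob}.

If $\mu+\rho$ is a pattern, then all entries of $\mu$ are positive. The same holds for each $\eta$ in \eqref{e:torus} when $\theta\in\mathcal B_\mu$. So every monomial in $\bar\theta(v)$ involves every column of $X$. The values of $\bar\theta$ therefore vanish on matrices with a zero column, and by equivariance they lie in $R^\circ$.

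It remains to count. The matrix $M=(d(pi-j))_{i,j=1}^n$ has eigenvalues $1,p,\dots,p^{n-1}$; up to normalization it is Holte's carries matrix \cite{holte}. By the Cauchy--Binet formula,
\begin{equation}\label{e:total}
\sum_{h\text{ a pattern}}w(h)=\tr\textstyle\bigwedge^r(M^t)=q^{\binom r2}\displaystyle\gb nr .
\end{equation}
This equals $\dim\Hom_\Gamma(\Sigma,R^\circ)$, since $R^\circ$ is free of rank $\gb nr$. Part (b) follows.
\end{proof}

\section{Second step: Orders of poles give the upper bound}\label{s:second}

We first need a divisibility estimate. For one column it is a form of the estimate of Wan \cite{wan} used in \cite{csx}. We include a direct proof.

\begin{lemma}\label{l:divide}
Every reduced monomial occurring in an element of $\Phi(c,e)$ has a type $\tau$ with $E_c(\tau)\le e$.
\end{lemma}

\begin{proof}
The Teichm\"uller lifts of the reduced monomials form a basis of $\cO^{\cX}$. Fix a set $J$ of positions $(m,i)$. Define $v_J(f)$ as the minimum, over the terms of $f$ in this basis, of
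\[
v_p(\text{coefficient})-\sum_{(m,i)\in J}\tau_{m,i}.
\]
Carries lower types, so $v_J(ff')\ge v_J(f)+v_J(f')$.

We claim that a substitution $X\mapsto BX$ never decreases $v_J$. Every such substitution is a composite of ones in which each entry is replaced by $bx$ or by $x+y$, where $b\in\F_q$ and $x,y$ come from the same column as that entry. It is therefore enough to show that $v_J(\omega(x+y)^{p^m})\ge v_J(\omega(x)^{p^m})$. Reading levels modulo $t$, put
\[
F_j=\big(\omega(x)^{p^{m-j}}+\omega(y)^{p^{m-j}}\big)^{p^j}.
\]
Then $F_j\to\omega(x+y)^{p^m}$, and $F_0$ satisfies the required inequality. The difference $F_j-F_{j-1}$ is $p^j$ times an integer combination of products of $p^j$ factors of level $m-j$. Reduce such a product and subtract the type of $x^{p^m}$ from its type. The result is an integer array, whose positive entries can occur only in the column of $x$ and at levels $m-j,\dots,m-1$. These entries are less than $2$, because only two rows are involved and the type of $x^{p^m}$ is positive throughout its column. Their sum is thus at most $j$, which proves the claim.

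Any function $\varphi$ on $c\times r$ matrices has $v_J(\varphi)\ge-c|J|$, so the same holds on $\cL_c$. For a given monomial take $J=\{(m,i):\tau_{m,i}>c\}$. We find that its coefficient in any element of $\cL_c$ is divisible by $p^{E_c(\tau)}$. The lemma follows.
\end{proof}

The next lemma shows that poles can be detected on diagonal matrices.

\begin{lemma}\label{l:poles}
Let $J\subseteq\kk[H]$ be a subspace stable under \eqref{e:action}. Suppose that each element of $J$ restricts on the diagonal torus to a combination of characters $g^{-\eta}$ with $E_c(\eta)\le e$. Then $J\subseteq\kk[H]_{\pi(c,e)}$.
\end{lemma}

\begin{proof}
Let $\xi$ be an array in which each $\xi_m$ has the form $(1,\dots,1,0,\dots,0)$. Let $|\xi|$ be its number of ones, and let $z^\xi$ be the corresponding one-parameter subgroup of $H$. For nonzero $f\in J$ and $a,b\in H$, write
\[
f(a^{-1}z^\xi b)=\sum_jf_j(a,b)z^j,
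\]
and let $j$ be least such that $f_j$ is not identically zero. We claim that $j\ge-e-c|\xi|$.

Let $P$ and $P^-$ be the block upper and block lower triangular subgroups of $H$ defined by $\xi$. Let $Q\subseteq P^-\times P$ consist of the pairs with equal diagonal blocks. As $z\to0$, conjugation by $z^\xi$ contracts the unipotent radical of $P$ to $1$, and conjugation by $z^{-\xi}$ contracts that of $P^-$. The diagonal blocks commute with $z^\xi$. Hence the lowest coefficient $f_j$ is invariant under left multiplication by $Q$.

Suppose that the claim fails. If $E_c(\eta)\le e$ then $\langle\eta,\xi\rangle\le e+c|\xi|$. Applying the hypothesis to the translates of $f$, we see that $f_j$ vanishes on the subgroup
\[
H'=\big\{\big((y_{m+1})_m,(y_m^{(p)})_m\big):y\in H\big\}\subseteq H\times H.
\]
The intersection $Q\cap H'$ is finite. Indeed, for an element of it, each entry of $y_{m+1}$ on or above the diagonal is either zero or the $p$th power of the same entry of $y_m$. Below the diagonal, the $p$th power of each entry of $y_m$ is either zero or the same entry of $y_{m+1}$. Going around the cycle $\Z/t\Z$ shows that all entries lie in $\F_q$. Both $Q$ and $H'$ have dimension $tr^2$, so $QH'$ is dense in $H\times H$. Thus $f_j=0$, a contradiction.

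The claim says that every weight $\mu$ of the span of the functions $f(a^{-1}g)$ satisfies $\langle\mu,\xi\rangle-c|\xi|\le e$. For dominant $\mu$, the maximum of the left side over $\xi$ is $E_c(\mu)$.
\end{proof}

\begin{proposition}\label{p:upper}
For all $c,e\ge0$ we have $N(c,e)\le Z(c+2r,e)$.
\end{proposition}

\begin{proof}
Let $\theta\in\Hom_H(\Sigma,\cQ)$ be such that $\bar\theta$ has values in $\Phi(c,e)$. Let $\kk[g]$ be the polynomial ring in the entries of the $g_m$. Let $J$ be the $\kk[g]$-module generated by the coefficients of all the $\theta(v)$ in the monomial basis. It is the smallest $\kk[g]$-submodule of $\kk[H]$ with $\theta(\Sigma)\subseteq J\cdot\kk[X]$, so it is stable under $H$.

Let $v$ be a weight vector. By \eqref{e:torus}, the coefficient in $\theta(v)$ of a monomial of type $\tau$ restricts on the torus to a multiple of a single character $g^{-\eta}$, with $\eta\le\tau$. If that multiple is nonzero, the monomial occurs in $\bar\theta(v)$, and so $E_c(\eta)\le e$ by Lemma~\ref{l:divide}. Multiplication by $\kk[g]$ only lowers $\eta$. Lemma~\ref{l:poles} now shows that $\theta$ has values in $\cQ_{\pi(c,e)}$.

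By Proposition~\ref{p:basis}, $\dim\Hom_\Gamma(\Sigma,\Phi^\circ(c,e))$ is therefore at most the sum of $w(h)$ over the patterns with $E_c(h-\rho)\le e$. These patterns have $E_{c+r}(h)\le e$. Replace $c$ by $c+r$ and apply Lemma~\ref{l:compare}.
\end{proof}

\section{Third step: Gauss sums and straightening give the lower bound}\label{s:third}

\subsection{Admissible tensors}

A {\bf tensor space} is an $H$-module $\cT=\boxtimes_mA^{\otimes N_m}$. We call its tensor factors {\bf slots}; those belonging to the $m$th copy of $G$ have level $m$. It has a basis of words, with one letter from $\{1,\dots,r\}$ in each slot. The {\bf content} $a_{m,i}$ of a word counts the letters $i$ at level $m$.

To {\bf specialize} a tensor, assign to each slot $\alpha$ a row vector $y_\alpha=b_\alpha X+z_\alpha$, with $b_\alpha\in\F_q^n$ and $z_\alpha\in\F_q^r$. Then send the word $(i_\alpha)$ to the function $\prod_\alpha y_{\alpha,i_\alpha}^{p^{m(\alpha)}}\in R$, where $m(\alpha)$ is the level of $\alpha$, and extend linearly.

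\begin{definition}
A tensor is {\bf $(c,e)$-admissible} if all its specializations lie in $\Phi(c,e)$.
\end{definition}

Such tensors form a subspace, stable under permutations of slots of the same level. By \eqref{e:mult}, the parameters $(c,e)$ add under tensor products. Every tensor with $N$ slots is $(N,0)$-admissible.

Let $\mathbf 1$ be the array of ones, and let $\delta_{m,i}$ be the array with a single $1$ in position $(m,i)$. Let $\gamma$ be the sum of all words of content $(p-1)\mathbf 1$. Let $\beta_m(i,j)$ be the sum of all words of content
\[
(p-1)\mathbf 1+p\,\delta_{m,i}-\delta_{m+1,j}.
\]

\begin{lemma}\label{l:gauss}
The tensor $\gamma$ is $(1,0)$-admissible, and each $\sum_i\beta_m(i,i)$ is $(1,1)$-admissible.
\end{lemma}

\begin{proof}
There are $(p-1)(rt+\epsilon)$ slots, with $\epsilon=0$ in the first case and $\epsilon=1$ in the second. Let $\psi$ be a nontrivial additive character of $\F_q$. For each level $l$ there is a function $\chi_l:\F_q\to\cO$ such that
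\[
\sum_b\chi_l(b)\psi(bx)=G_l\,\omega(x)^{p^l}\quad(x\in\F_q),\qquad v_p(G_l)=\frac1{p-1}.
\]
For $q>2$, take $\chi_l=\omega^{-p^l}$, extended by zero, and use Stickelberger's theorem. For $q=2$, take $\chi_0(1)=1$ and $\chi_0(0)=-1$.

For any specialization, the function
\[
f=\sum_{(b_\alpha)}\ \prod_\alpha\chi_{m(\alpha)}(b_\alpha)\cdot\Big[\sum_\alpha b_\alpha y_\alpha=0\Big]
\]
lies in $\cL_1$; here the $b_\alpha$ run over $\F_q$. Expanding the indicator in additive characters gives
\[
f=q^{-r}\prod_\alpha G_{m(\alpha)}\sum_{\xi\in\F_q^r}\prod_\alpha\omega(y_\alpha\cdot\xi)^{p^{m(\alpha)}}.
\]
The constant in front has valuation $\epsilon$. So $\Phi(1,\epsilon)$ contains the function $\sum_\xi\prod_\alpha(y_\alpha\cdot\xi)^{p^{m(\alpha)}}$.

In this function, a word of content $a$ has coefficient $(-1)^r$ if each $\sum_la_{l,i}p^l$ is a positive multiple of $q-1$, and has coefficient zero otherwise. The condition says that all entries of $\tau(a)$ are positive integers. The sums $\sum_i\tau(a)_{l,i}$ are fixed by the numbers of slots. They all equal $r$, except that in the second case the sum at $l=m$ equals $r+1$. Thus $\tau(a)=\mathbf 1$ in the first case, and $\tau(a)=\mathbf 1+\delta_{m,i}$ for some $i$ in the second. These are the contents of $\gamma$ and of the $\beta_m(i,i)$.
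\end{proof}

These tensors come from maps of $H$-modules. Put $Y_m=g_m^{-1}$ and $D=\prod_m\det Y_m$. Let $C_{m,j}\subseteq\kk[H]$ be the span of the $j\times j$ minors of $Y_m$. With subscripts indicating the factor of $H$ that acts,
\[
C_{m,j}\cong\textstyle\bigwedge^jA_{m+1}\otimes\big(\bigwedge^jA_m^*\big)^{(1)},
\]
and each factor of $H$ acts on $D$ by $\det^{1-p}$. Put $B_m=D\,C_{m,1}$. We write $\ev$ for evaluation at $g=1$.

\begin{lemma}\label{l:embed}
There are injective $H$-maps from $(\kk D)^*$ and from each $B_m^*$ to tensor spaces, sending $\ev$ to $\gamma$ and to $\sum_i\beta_m(i,i)$, respectively.
\end{lemma}

\begin{proof}
Write $\Sym(A^*)=\kk[\xi_1,\dots,\xi_r]$ and $\mathfrak b=(\xi_1^p,\dots,\xi_r^p)$. Identify the symmetric tensors in $A^{\otimes N}$ with the dual of $\Sym^N(A^*)$. The sum of the words with a given content then extracts the coefficient of the corresponding monomial.

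Let $\kappa$ extract the coefficient of $(\xi_1\cdots\xi_r)^{p-1}$. This monomial spans the top degree of $\Sym(A^*)/\mathfrak b$, so $\kappa$ transforms by $\det^{p-1}$. This gives the first map.

Let $\kappa_i$ extract the coefficient of $\xi_i^p(\xi_1\cdots\xi_r)^{p-1}$. Every polynomial of degree $r(p-1)+p$ lies in $\mathfrak b$, and in that degree $\mathfrak b/\mathfrak b^2\cong(A^*)^{(1)}\otimes\det^{1-p}$. So the $\kappa_i$ are the standard basis of a copy of $A^{(1)}\otimes\det^{p-1}$. Now $\beta_m(i,j)$ is the functional that first multiplies by $\xi_j$ at level $m+1$, and then applies $\kappa_i$ at level $m$ and $\kappa$ at all other levels. Hence the map sending the dual basis vector of $D\,(Y_m)_{ij}$ to $\beta_m(i,j)$ is equivariant. It is injective because the $r^2$ contents are distinct, also when $t=1$.
\end{proof}

\subsection{Splitting with one large Steinberg module}

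For a partition $\nu$, let $T_\nu$ be the tensor product of the modules $\bigwedge^jA$, one for each column of $\nu$, where $j$ is the length of the column. For a dominant weight $\mu$ of $H$ with positive entries, let $C_\mu$ be the tensor product of the spaces $C_{m,j}$, one for each column of each $\mu_m$. Thus
\[
C_\mu\cong\mathop{\boxtimes}_m\ T_{\mu_{m-1}}\otimes(T_{\mu_m}^*)^{(1)}.
\]
Multiplication of minors maps $\kk[X]\otimes C_\mu$ to $\cP_\mu$. The induced map $C_\mu\to\nabla_\mu$ is nonzero on the highest weight. By (F1) for $H\times H$ it is the tensor product of the canonical surjections, and
\begin{equation}\label{e:onto}
\Hom_H(\Sigma,\kk[X]\otimes C_\mu)\longrightarrow\Hom_H(\Sigma,\kk[X]\otimes\nabla_\mu)
\quad\text{is onto}.
\end{equation}

The use of a large Steinberg module to split a map goes back to Haboush \cite{haboush}. The point below is that one copy splits arbitrarily long tensor products, so the loss in $c$ is bounded.

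\begin{lemma}\label{l:split}
There is a constant $K_0=K_0(r,q)$ with the following property. Suppose that all entries of $\mu$ are at least $c\ge1$, and that $e=E_c(\mu)\le c$. Then for every $\theta\in\Hom_H(\Sigma,\kk[X]\otimes C_\mu)$, the values of $\bar\theta$ lie in $\Phi(c+K_0,e)$.
\end{lemma}

\begin{proof}
By (F5) and Lemma~\ref{l:embed}, we have embeddings in tensor spaces of the finitely many modules
\[
\Sigma,\qquad(\kk D)^*,\qquad(\Sym^jB_m)^*\subseteq(B_m^*)^{\otimes j}\quad(1\le j\le r).
\]
By (F6) and (F1), all these embeddings split after tensoring with $\Sigma'=\St_l^{\boxtimes t}$, for some $l$ depending only on $r$ and $q$. By (F5), $\Sigma'$ is a summand of a tensor space $\cT'$. Let $K_0$ be the number of slots of $\cT'$ plus the number used to embed $\Sigma$.

Let $M$ be the tensor product of $\Sigma$, of $c-e$ copies of $(\kk D)^*$, and of one copy of $(\Sym^jB_m)^*$ for each column of each $\mu_m$ beyond the first $c$, where $j$ is its length. These lengths sum to $e$. Let $\iota:M\to\cT$ be the product of the embeddings. Replacing one factor at a time shows that $1_{\Sigma'}\otimes\iota$ is a composite of split injections, so it splits.

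Since $D^jC_{m,j}\subseteq\Sym^jB_m$, there is a natural surjection $M\to\Sigma\otimes C_\mu^*$. For $v\in\Sigma$, let $\tilde v\in M$ be the product of $v$ and the evaluation functionals. It maps to $v\otimes\ev$. The tensor $\iota(\tilde v)$ is the product of the image of $v$, of $c-e$ copies of $\gamma$, and of $e$ tensors of the form $\sum_i\beta_m(i,i)$. By Lemma~\ref{l:gauss}, $v'\otimes\iota(\tilde v)$ is $(c+K_0,e)$-admissible for every $v'\in\Sigma'$.

Now let $\lambda$ be any nonzero $H$-map from $M$ to a tensor space. By the action of the center of $H$, that space is $\cT$. The splitting gives $1\otimes\lambda=\lambda'\circ(1\otimes\iota)$ for an endomorphism $\lambda'$ of $\Sigma'\otimes\cT$. Extend $\lambda'$ to $\cT'\otimes\cT$. By (F4) it is a combination of permutations of slots within levels. Hence $v'\otimes\lambda(\tilde v)$ is $(c+K_0,e)$-admissible. Take $v'\ne0$, and assign constant unit vectors to the slots of $\cT'$ so as to select a nonzero coefficient of $v'$. This shows that $\lambda(\tilde v)$ is itself $(c+K_0,e)$-admissible.

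Finally, $\kk[X]$ is a direct sum of products of symmetric powers, one power for each row of each $X_m$. By (F1), each summand is a quotient of a tensor space with good kernel, and the quotient map followed by $X_m=X^{(p^m)}$ is a specialization. By acyclicity, $\theta$, viewed as a map $\Sigma\otimes C_\mu^*\to\kk[X]$, lifts to a direct sum of tensor spaces. Therefore $\bar\theta(v)$ is a sum of specializations of tensors $\lambda(\tilde v)$.
\end{proof}

\subsection{Filling short columns}

We remove the hypothesis that all entries of $\mu$ are at least $c$ by using the relations of $\cQ$.

\begin{proposition}\label{p:fill}
Let $c\ge1$ and $0\le e\le c$, and let $\mu\in\pi(c,e)$ have positive entries. For every $\theta\in\Hom_H(\Sigma,\cP_\mu)$, the values of $\bar\theta$ lie in $\Phi(c+K_0,e)$.
\end{proposition}

\begin{proof}
There are finitely many such $\mu$. We use downward induction on the sum of the entries and, for a fixed sum, upward induction on dominance. By (F3) and acyclicity, the maps with zero image in $\Hom_H(\Sigma,\kk[X]\otimes\nabla_\mu)$ are sums of maps belonging to lower weights. So it is enough to prove the statement for a family whose images span this space. If all entries of $\mu$ are at least $c$, this follows from \eqref{e:onto} and Lemma~\ref{l:split}.

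Otherwise let $b<c$ be the smallest entry of $\mu$, and choose $m$ such that it occurs in $\nu=\mu_m$. Column $b+1$ of $\nu$ has some length $j<r$, possibly zero. Lengthen it to $r$, obtaining $\nu^+$ and $\mu^+$. Since $E_c(\mu^+)=E_c(\mu)$, the statement holds for $\mu^+$. Write
\[
C_\mu=C'\otimes C_{m,j},\qquad C_{\mu^+}=C'\otimes C_{m,r}.
\]
For a set $I$ of $r-j$ row indices of $X$ and a set $J$ of $j$ row indices of $Y_m$, define
\[
u_{I,J}=\det\begin{pmatrix}(Y_m)_J\\ (X_{m+1})_I\end{pmatrix},
\qquad
u^+_{I,J}=\det\begin{pmatrix}(Y_m)_J\\ (X_m^{(p)}Y_m)_I\end{pmatrix}.
\]
The first lies in $\kk[X]\otimes C_{m,j}$. The second is a polynomial in $X_m$ times $\det Y_m$, so it lies in $\kk[X]\otimes C_{m,r}$. The matrices $X_{m+1}$ and $X_m^{(p)}Y_m$ are equal over $\cQ$ and transform in the same way under $H$. We thus have an $H$-module $U$ with basis indexed by the pairs $(I,J)$, and two $\kk[X]$-linear $H$-maps
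\[
u:\kk[X]\otimes C'\otimes U\to\kk[X]\otimes C_\mu,
\qquad
u^+:\kk[X]\otimes C'\otimes U\to\kk[X]\otimes C_{\mu^+},
\]
which agree after passing to $\cQ$. Consequently the statement holds for $u\circ\varphi$, for every $\varphi\in\Hom_H(\Sigma,\kk[X]\otimes C'\otimes U)$.

It remains to show that these maps span $\Hom_H(\Sigma,\kk[X]\otimes\nabla_\mu)$. The map between Hom spaces is a tensor product over the factors of $H$. At each factor other than the $(m+1)$st it is onto, as in \eqref{e:onto}. At that factor put $\lambda=p\mu_{m+1}+(p-1)\rho$. By acyclicity, maps to good modules extend from $\Delta(\lambda)=\St_1\otimes\Delta(\mu_{m+1})^{(1)}$ to $\St_1\otimes T_{\mu_{m+1}}^{(1)}$. So we need only that the map
\begin{equation}\label{e:skew}
\Hom_G\big(\Delta(\lambda),S\otimes T_{\nu^+}\otimes\textstyle\bigwedge^{r-j}\kk^n\big)\longrightarrow\Hom_G\big(\Delta(\lambda),S\otimes\nabla(\nu)\big)
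\end{equation}
induced by $u$ is onto.

The right side is the space of highest weight vectors of weight $\lambda$. By characters, its dimension is the number of semistandard tableaux of shape $\lambda/\nu$ with entries in $\{1,\dots,n\}$. Realize $\nabla(\nu)$ as the span of the products of minors of $Y_m$ on initial rows, with one minor for each column of $\nu$. Given a tableau and a column index $l$, form a matrix from the first $\nu'_l$ rows of $Y_m$ and the rows of $X_{m+1}$ listed in column $l$. Take its minor on the first $\lambda'_l$ columns; primes denote conjugate partitions. The product of these minors over $l$ is a highest weight vector of weight $\lambda$ in $S\otimes\nabla(\nu)$. Distinct tableaux give distinct diagonal leading monomials, so these vectors form a basis.

Now $\lambda_r\ge pb\ge b+1$, so column $b+1$ of $\lambda$ has length $r$. Its minor is therefore $u_{I,\{1,\dots,j\}}$ for some $I$. Each other column $l$ gives a highest weight vector in $S\otimes\bigwedge^{\nu'_l}A$, and the tensor product of these supplies a preimage under \eqref{e:skew}.
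\end{proof}

\subsection{Assembling the bounds}

Give the patterns the probability distribution $\Pr$ proportional to $w$.

\begin{lemma}\label{l:tail}
There are positive constants $C_1,C_2$, depending only on $r$ and $q$, such that for all $m$, $i$, $j$ and $y\ge0$,
\[
\Pr(|h_{m,i}-n/2|\ge y)\le C_1\exp(-C_2y^2/n),\qquad
\Pr(h_{m,i}=j)\le C_1n^{-1/2}.
\]
\end{lemma}

\begin{proof}
Expand the determinants and drop the signs. For each choice of permutations $(\sigma_m)$ we obtain a term $\prod d(a_{m,i})$, where $a_{m,i}=ph_{m,i}-h_{m-1,\sigma_m(i)}$. This linear change of variables is invertible. Solving by iteration expresses each $h_{m,i}$ as a combination of the entries of $a$, with nonnegative coefficients of sum $1/(p-1)$.

The function $q^{-rn}\prod d(a_{m,i})$ is the joint law of $rt$ independent sums of $n$ uniform base $p$ digits, each of mean $n(p-1)/2$. By \eqref{e:total}, the total weight is at least a constant times $q^{rn}$. The first estimate now follows from Hoeffding's inequality. The second follows by conditioning on all entries of $a$ except $a_{m,i}$, since $p^{-n}\max d=O(n^{-1/2})$.
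\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The upper bound is Proposition~\ref{p:upper}. Put $K_1=K_0+r$. A pattern with $E_c(h)\le e$ has $h-\rho\in\pi(c,e)$. So Propositions~\ref{p:basis} and~\ref{p:fill}, with Lemma~\ref{l:compare}, give
\begin{equation}\label{e:exact}
N(c+K_1,e)\ge Z(c,e)\qquad(c\ge1,\ 0\le e\le c).
\end{equation}
Since $Z(c,0)=0$ for $c\le0$, this proves the assertion without an error term, for any $K\ge K_1$. We take $K=K_1+2r$.

For the remaining values of $e$ we may assume that $n$ is large. Put $\delta=1/(20rt)$ and $c_0=\lfloor n/2-\delta n\rfloor$. Call a pattern central if all its entries are within $\delta n$ of $n/2$. By Lemma~\ref{l:tail}, the other patterns contribute at most $C\vartheta^n\gb nr$ to any $Z(c,e)$. Let $Z'(c,e)$ be the contribution of the central patterns. For $c'\ge c_0$, a central pattern has $E_{c'}(h)\le rt(2\delta n+1)\le c'$. Hence \eqref{e:exact} gives
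\begin{equation}\label{e:central}
N(c'+K_1,e)\ge Z'(c',e)\qquad(c'\ge c_0,\ e\ge0).
\end{equation}
This settles the case $c\ge b$, where $b=c_0+K_1$.

Suppose that $r\le c<b$, and put $j=b-c+r$. Split a $b\times n$ matrix $B$ into its first $c-r$ rows $B'$ and its last $j$ rows $B''$. Split a $b\times r$ matrix $V$ in the same way. Then
\[
q^{rj}[BX=V]=[B'X=V']\sum_\Xi\psi\big(\tr\Xi(B''X-V'')\big),
\]
where $\Xi$ runs over the $r\times j$ matrices over $\F_q$. The sum over the $\Xi$ with a fixed row space is Galois invariant, hence integer-valued, and it depends on at most $r$ combinations of the rows of $X$. Thus $q^{rj}\cL_b\subseteq\cL_c$. Apply $\operatorname{Nm}$ and note that $v_p(|\Gamma|)\le tr^2$. We get $p^a\cI_b\subseteq\cI_c$, where $a=rt(b-c+2r)$.

For a central pattern, $E_{c-K}(h)=E_{c_0}(h)+a$. So $Z'(c-K,e)=0$ if $e<a$, while for $e\ge a$ we obtain from \eqref{e:central} that
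\[
N(c,e)\ge N(b,e-a)\ge Z'(c_0,e-a)=Z'(c-K,e).\qedhere
\]
\end{proof}

\begin{remark}
If $(rt+1)(s+K)\le n$, then every pattern has $E_{c-K}(h)\le c-K$. In this range the theorem holds for all $e$ with no error term, so it determines the valuation of every invariant factor to within a constant.
\end{remark}

\section{Some examples and applications}\label{s:examples}

In this section $r$ and $q$ are fixed, and $r\le s\le n-r$.

\subsection{The $p$-rank}

Let $M_c=(d(pi-j))_{i,j=1}^c$. Hamada's formula says that $H_j=\tr M_c^{tj}$ is one less than the $p$-rank of points versus $s$-subspaces of $\F_{q^j}^n$. The ranks for all $r$ are governed by these classical ones.

\begin{corollary}\label{c:rank}
Uniformly in $s$,
\[
\rank_p\W_{r,s}=\frac{q^{-\binom r2}}{r!}\sum_{\sigma\in S_r}\operatorname{sgn}(\sigma)\prod_{\zeta\text{ a cycle of }\sigma}H_{|\zeta|}
\ +\ O\Big(n^{-1/2}\gb nr\Big).
\]
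\end{corollary}

\begin{proof}
By Cauchy--Binet, $Z(c,0)=q^{-\binom r2}\tr\bigwedge^r(M_c^t)$, which is the main term. By the second estimate of Lemma~\ref{l:tail}, a bounded shift of $c$ changes it by $O(n^{-1/2}\gb nr)$. Apply Theorem~\ref{t:main}.
\end{proof}

\begin{example}
Take $r=2$, $q=p$ and $s=\lfloor n/2\rfloor$. The main term is $(H_1^2-H_2)/2p$. The local central limit theorem gives $H_j\sim F_j\,p^{jn}/(p^j-1)$, where $F_1=1/2$. The number $F_2$ is the probability that $pa+b$ and $a+pb$ are both negative, for independent standard Gaussians $a$ and $b$. Thus $F_2=\frac14+\frac1\pi\arctan\frac1p$, and
\[
\frac{\rank_p\W_{2,s}}{\gb n2}\longrightarrow\frac{(p+1)F_1^2-(p-1)F_2}{2}=\frac14-\frac{p-1}{2\pi}\arctan\frac1p .
\]
For $p=2$ this is about $0.176$.
\end{example}

\subsection{The limit law}

Let $x=(x_{m,i})$ be a random real array with $x_{m,1}>\dots>x_{m,r}$ for each $m\in\Z/t\Z$, and with density proportional to
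\begin{equation}\label{e:density}
\prod_m\det\left(\exp\Big(-\frac{(px_{m,i}-x_{m-1,j})^2}{2(p^2-1)}\Big)\right)_{i,j=1}^r .
\end{equation}
The proof below shows that this function is nonnegative and has a finite positive integral.

\begin{theorem}\label{t:limit}
Let $n\to\infty$ with $(n/2-s)/\sqrt{n/12}\to y\in\mathbb R$. Let $v$ be the $p$-adic valuation of a uniformly chosen nonzero invariant factor of $\W_{r,s}$. Then
\[
\frac{v}{\sqrt{n/12}}\ \longrightarrow\ \sum_{m,i}\max(0,x_{m,i}-y)
\]
in distribution, and
\[
\frac{\rank_p\W_{r,s}}{\gb nr}\ \longrightarrow\ \Pr\big(\max_{m,i}x_{m,i}\le y\big).
\]
\end{theorem}

\begin{proof}
Write $h_{m,i}=n/2+x_{m,i}\sqrt{n/12}$. A uniform digit has variance $(p^2-1)/12$. By the local central limit theorem, $n^{rt/2}q^{-rn}w(h)$ converges to a positive constant times \eqref{e:density}, uniformly on compact sets. The rescaled patterns are tight by Lemma~\ref{l:tail}, and $q^{-rn}\sum w(h)$ has a positive limit by \eqref{e:total}. Hence the rescaled patterns converge in distribution to $x$.

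By Theorem~\ref{t:main},
\[
\Pr(E_{c-K}(h)\le e)-C\vartheta^n\le\Pr(v\le e)\le\Pr(E_{c+2r}(h)\le e).
\]
After division by $\sqrt{n/12}$, both $E_{c-K}(h)$ and $E_{c+2r}(h)$ converge in distribution to $\sum\max(0,x_{m,i}-y)$. This proves the first assertion. For the second, take $e=0$ and note that $\max x_{m,i}$ has no atoms.
\end{proof}

\begin{remark}
When $q=p$, Mehler's formula identifies \eqref{e:density} with the eigenvalue law of the random matrix model of Moshe, Neuberger and Shapiro \cite{mns}, with parameter $1/p$ in the normalization of Liechty and Wang \cite{lw}. The limiting proportion of invariant factors prime to $p$ is thus the distribution function of the largest eigenvalue. By \cite[Theorem~2(a)]{lw}, its value at $y=2\sqrt r+zr^{-1/6}$ tends, as $r\to\infty$, to the Tracy--Widom distribution $F_{\mathrm{GUE}}(z)$.
\end{remark}

\subsection{Subspace intersection matrices}

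Let $\mathcal A_\ell$ be the incidence matrix of $r$-subspaces and $s$-subspaces for the relation $\dim(U\cap W)=\ell$. These are the $q$-analogues of the matrices in \cite{ducey}, and they span all $\GL_n(q)$-invariant integer matrices with these rows and columns.

\begin{corollary}
Let $\mathcal A=\sum_{\ell=0}^rb_\ell\mathcal A_\ell$ with integers $b_\ell$, and suppose that
\[
b=\sum_\ell(-1)^{r-\ell}q^{\binom{r-\ell}2}\gb r\ell b_\ell\ne0.
\]
For every $e\ge0$, the number of invariant factors of $\mathcal A$ of valuation at most $e+v_p(b)$ differs from $N(c,e)$ by at most $\sum_{j<r}\gb nj$. At most $\sum_{j<r}\gb nj$ invariant factors have valuation below $v_p(b)$.
\end{corollary}

\begin{proof}
The $(U,W)$ entry of $\W_{j,r}^{\mathsf T}\W_{j,s}$ is $\gb{\dim(U\cap W)}{j}$. By $q$-binomial inversion,
\[
\mathcal A_\ell=\sum_{j=\ell}^r(-1)^{j-\ell}q^{\binom{j-\ell}2}\gb j\ell\,\W_{j,r}^{\mathsf T}\W_{j,s}.
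\]
So $\mathcal A-b\W_{r,s}$ has rank $k\le\sum_{j<r}\gb nj$, and the two matrices agree on a direct summand of corank $k$ in their domain. The number of invariant factors of valuation at most $e'$ is the minimal number of generators of the image modulo $p^{e'+1}$. Restricting to the summand lowers this number by an amount between $0$ and $k$. Hence the counts for $\mathcal A$ and $b\W_{r,s}$ differ by at most $k$.
\end{proof}

Since $\sum_{j<r}\gb nj=O(q^{-n}\gb nr)$, the bounds of Theorem~\ref{t:main} hold for $\mathcal A$, with the valuations shifted by $v_p(b)$ and an exponentially small error on each side. For the single relation $\mathcal A_\ell$ the shift is $t\binom{r-\ell}2$.

\end{document}
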